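# The oracle complexity of convex optimization under $(L_0,L_1)$-smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the first-order oracle complexity of minimizing a convex function with $\|\nabla^2f\|\le L_0+L_1\|\nabla f\|$. For initial distance $R$ and accuracy $\varepsilon\le L_0R^2$, it is
$$\Theta\big(\sqrt{L_0R^2/\varepsilon}+L_1R\big).$$
We also find the exact order when the initial gap is bounded, and the complexity under $\|\nabla^2f\|\le L_0+L_\rho\|\nabla f\|^\rho$ for every $\rho>0$. The algorithms are deterministic and use no line search. The lower bounds hold for all randomized algorithms. The accelerated method uses the implicit step-length rule of Chorobura and Necoara, and the same length appears in the lower bounds.

## 1. Problem and results

Let $\ell:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. A $C^2$ function $f:\mathbb R^d\to\mathbb R$ is *$\ell$-smooth* if
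$$\|\nabla^2f(x)\|\le \ell(\|\nabla f(x)\|)\quad\text{for all }x.$$
The case $\ell(s)=L_0+L_1s$ was introduced by Zhang, He, Sra and Jadbabaie (2020) to explain gradient clipping. The general definition is due to Li, Qian, Tian, Rakhlin and Jadbabaie (2023).

Write $\operatorname{gap}(x)=f(x)-\min f$. Consider the convex $\ell$-smooth functions that have a minimizer $x^*$ with $\|x^*\|\le R$ and satisfy $\operatorname{gap}(0)\le\Delta$. We allow $\Delta=\infty$. A query at $x$ returns $f(x)$ and $\nabla f(x)$.

Let $N$ be the least query budget with which, in every dimension, some randomized algorithm queries a point of gap at most $\varepsilon$ with probability at least $1/2$, for every such $f$. The algorithm may know $\ell,R,\Delta,\varepsilon$. Put
$$S=\sqrt{\frac{L_0R^2}{\varepsilon}},\qquad M=L_1R,\qquad K=\ln\frac\Delta\varepsilon,\qquad D=\ln\Big(e+\frac{L_1^2\varepsilon}{L_0}\Big).$$

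### Previous results

These are the best results I know for $\ell(s)=L_0+L_1s$. They are quoted from memory, and no proof below depends on them.

| Source | Upper bound |
|---|---|
| Li et al. (2023) | $O(\varepsilon^{-1/2})$, with a factor depending on the initial data |
| Gorbunov, Tupitsa, Choudhury, Aliev, Richtárik, Horváth, Takáč (2025) | $O(S^2+M^2)$ and $O(S\sqrt{1+Me^M})$ |
| Vankov, Rodomanov, Nedić, Sankar, Stich (2025) | $O(S+\lceil M^{2/3}\rceil K)$ iterations, each with a one-dimensional minimization |
| Tyurin (2025), *Near-optimal convergence of accelerated gradient methods…* | $O(S)$ plus a term of order $M$ times a logarithm of the initial data |

The logarithm $K$ can be of order $M$, as $f(x)=L_0L_1^{-2}\cosh(L_1(x-R))$ shows. So the best worst-case additive term above is $M^{5/3}$, even if line searches are free. The only lower bound I know is the classical $\Omega(S)$ of Nemirovski and Yudin. These results leave the optimal dependence on $L_1$ open.

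### New results

**Theorem 1.** Let $\ell(s)=L_0+L_1s$. For all $L_0,L_1,R,\varepsilon>0$ and $\Delta\in[9\varepsilon,\infty]$,
$$\boxed{\,N\asymp 1+S+\min\big\{M,\ (MK)^{2/3},\ (M/D)^2\big\}\,}$$
with universal constants.

If $\Delta=\infty$ and $\varepsilon\le L_0R^2$, then $S\ge1$ and $D\le\ln(e+M^2)$, so $N\asymp S+M$. In particular, $L_1$ costs only a constant factor whenever $\varepsilon\le L_0/L_1^2$, however large the initial gap is.

**Theorem 2.** Let $\ell(s)=L_0+L_\rho s^\rho$ with $L_0,L_\rho>0$, and let $\Delta=\infty$. With constants depending only on $\rho$:

* If $0<\rho<1$, then $N\asymp1+S+Q$, where $Q=(L_\rho R^{2-\rho}\varepsilon^{\rho-1})^{2/(4-\rho)}$.
* If $\rho>1$, then $N\asymp1+S+(R/r)^2$, where $r=L_0^{1/\rho-1}L_\rho^{-1/\rho}$.

### The step rule, and credits

Chorobura and Necoara (*Random coordinate descent methods for nonseparable composite optimization*, 2022) obtain descent without a Lipschitz gradient. They bound the curvature along a step by a function of its unknown length $\alpha$, and solve
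$$\alpha\times(\text{curvature bound for a step of length }\alpha)=\text{gradient norm}.\tag{1}$$
The root of (1) appears in both of our bounds. In the upper bound, it measures the progress made whenever acceleration fails. In the lower bound, it is the scale at which coordinates can be hidden.

We also use the following known ideas.

* Momentum damping comes from Carmon, Hausler, Jambulapati, Jin and Sidford (2022), who build on Monteiro and Svaiter (2013). The exponent $2/3$ is familiar from ball-oracle acceleration (Carmon et al., 2020).
* Lemma 3 is the normalized-gradient argument of Shor and Nesterov. We use it with steps much longer than $1/L_1$.
* Smoothed maxima appear in Nesterov (2005) and, as hard instances, in Guzmán and Nemirovski (2015).
* The random rotation argument follows Woodworth and Srebro (2016) and Carmon, Duchi, Hinder and Sidford (2020).

The main new device in the lower bound is an entropy-like regularizer applied to a *moving average* of the dual variable.

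## 2. The implicit step

Define
$$\Lambda(s)=\int_0^s\frac{du}{\ell(u)},\qquad \alpha(G)=\Lambda(2G)-\Lambda(G),\qquad H(G)=\frac G{\alpha(G)}\quad(G>0).$$
Since $\ell$ is nondecreasing,
$$\frac G{\ell(2G)}\le\alpha(G)\le\Lambda(G),\qquad H(G)\le\ell(2G).\tag{2}$$

**Lemma 1.** Let $f$ be convex and $\ell$-smooth, with minimizer $x^*$.

(a) The function $x\mapsto\Lambda(\|\nabla f(x)\|)$ is 1-Lipschitz.

(b) Let $g=\nabla f(y)$, $G=\|g\|>0$ and $y^+=y-\alpha(G)g/G$. Then
$$f(y^+)\le f(y)-\tfrac12G\alpha(G),\qquad \|y^+-x^*\|\le\|y-x^*\|.$$

*Proof.* (a) Along a unit-speed line, $\gamma=\|\nabla f\|$ is locally Lipschitz and $|\gamma'|\le\ell(\gamma)$ almost everywhere. Hence $|(\Lambda\circ\gamma)'|\le1$ almost everywhere.

(b) Write $\alpha=\alpha(G)$, and let $\Gamma(t)=\Lambda^{-1}(\Lambda(G)+t)$ on $[0,\alpha]$. Then $\Gamma(0)=G$, $\Gamma(\alpha)=2G$ and $\Gamma'=\ell(\Gamma)$. In particular, $\Gamma$ is convex. By (a), $\phi(t)=f(y-tg/G)$ satisfies $\phi''\le\Gamma'$. Thus
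$$\phi'(t)\le-G+\Gamma(t)-G\le-G+Gt/\alpha.$$
Integration gives the first claim. It implies $\langle g,y-x^*\rangle\ge\operatorname{gap}(y)\ge G\alpha/2$. Expanding $\|y^+-x^*\|^2$ now gives the second. ∎

The average curvature bound along a step of length $t$ is $(\Gamma(t)-G)/t$, so $\alpha(G)$ is exactly the root of (1). The resulting step agrees with those derived for plain gradient descent by Vankov et al. and by Tyurin.

## 3. Two algorithms

Both algorithms stop if they meet a zero gradient.

**Accelerated method.** The input is a point $x_0$ with $\|x_0-x^*\|\le R$ and $\operatorname{gap}(x_0)\le\Delta$, where $\varepsilon<\Delta<\infty$, and a nonincreasing schedule $\tau:(0,\infty)\to(0,1]$.

Start with $x=z=x_0$ and $A=R^2/(2\Delta)$. While $A<R^2/\varepsilon$:

1. Set $\tau=\tau(A)$, $y=(x+\tau z)/(1+\tau)$, $g=\nabla f(y)$ and $G=\|g\|$.
2. Set $\theta=\min\{1,\ 1/(2\tau^2AH(G))\}$.
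3. Let $x'$ be whichever of $x$ and $y^+$ has the smaller value of $f$.
4. Set $z'=z-\theta\tau Ag$ and $A'=(1+\theta\tau)A$. Continue with $(x',z',A')$.

An iteration uses two queries. Call it *full* if $\theta=1$ and *damped* otherwise. By (2), a damped iteration has
$$\ell(2G)>\frac1{2\tau^2A}.\tag{3}$$

**Lemma 2.** All iterates lie within $\sqrt2R$ of $x^*$, and $\operatorname{gap}(x)\le\varepsilon$ on termination. Moreover,
$$\sum_{\text{damped}}\frac{\alpha(G)^2}{\tau^2}\le8R^2,\qquad \#\{\text{full iterations}\}\le2\int_{R^2/(2\Delta)}^{2R^2/\varepsilon}\frac{du}{u\,\tau(u)}.\tag{4}$$

*Proof.* Let $\Phi=A\operatorname{gap}(x)+\frac12\|z-x^*\|^2$. Initially $\Phi\le R^2$. Convexity and the identity $(1+\tau)y=x+\tau z$ give
$$(1+\tau)\operatorname{gap}(y)\le\operatorname{gap}(x)+\tau\langle g,z-x^*\rangle.$$
Write $H=H(G)$. Since $A'=(1-\theta)A+\theta(1+\tau)A$, Lemma 1(b) yields
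$$\begin{aligned}A'\operatorname{gap}(x')&\le(1-\theta)A\operatorname{gap}(x)+\theta(1+\tau)A\operatorname{gap}(y^+)\\&\le A\operatorname{gap}(x)+\theta\tau A\langle g,z-x^*\rangle-\frac{\theta AG^2}{2H}.\end{aligned}$$
Adding the expansion of $\frac12\|z'-x^*\|^2$ gives
$$\Phi'\le\Phi-\frac{\theta AG^2}{2H}(1-\theta\tau^2AH)\le\Phi-\frac{\theta AG^2}{4H}.$$
In a damped iteration, the last decrement equals $\alpha(G)^2/(8\tau^2)$. This proves the first bound in (4).

Since $\Phi\le R^2$ throughout, the final gap is at most $\varepsilon$, and always $\|z-x^*\|\le\sqrt2R$. The same distance bound follows for $y$, $y^+$ and $x$ by induction and Lemma 1(b).

Finally, a full iteration moves $A$ across $[A,(1+\tau)A]$. This interval contributes at least $\ln(1+\tau)/\tau\ge1/2$ to the integral. These intervals have disjoint interiors and lie in the range of integration. ∎

**Lemma 3 (warm start).** Let $n\ge1$ be an integer and $\eta=R/\sqrt n$. With $n$ queries one can find $\bar x$ such that $\|\bar x-x^*\|\le\sqrt2R$ and
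$$\operatorname{gap}(\bar x)\le\eta s\qquad\text{whenever }\Lambda(s)\ge\eta.$$

*Proof.* Set $z_0=0$ and $z_{k+1}=z_k-\eta d_k$, where $d_k=\nabla f(z_k)/\|\nabla f(z_k)\|$. Let $\bar x$ be the best of $z_0,\dots,z_{n-1}$. With $v_k=\langle d_k,z_k-x^*\rangle\ge0$,
$$\|z_{k+1}-x^*\|^2=\|z_k-x^*\|^2-2\eta v_k+\eta^2.$$
So all these squared distances are at most $2R^2$. Summing shows that $v_k\le\eta$ for some $k<n$.

For this $k$, the point $u=x^*+v_kd_k$ satisfies $\langle d_k,u-z_k\rangle=0$, so $f(z_k)\le f(u)$. Lemma 1(a) gives $\|\nabla f(u)\|\le s$. Convexity then gives $\operatorname{gap}(u)\le\eta s$. ∎

After a warm start, we run the accelerated method with $\sqrt2R$ in place of $R$.

## 4. Upper bounds

### Theorem 1

Here $\Lambda(s)=L_1^{-1}\ln(1+L_1s/L_0)$. For a finite gap bound $\Delta>\varepsilon$, put
$$K'=\ln(4\Delta/\varepsilon),\qquad m=1+(M^2/K')^{1/3},\qquad \frac1{\tau(A)}=m+\sqrt{6L_0A}.$$
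In a damped iteration, (3) gives $L_1G>L_0$, so $\alpha(G)\ge1/(3L_1)$ by (2). By (4), there are at most $72M^2/m^2$ damped iterations and $O(mK'+S)$ full ones. The total cost is
$$O\big(S+K'+(MK')^{2/3}\big).\tag{5}$$

In Lemma 3 we may take $s=L_0\eta e^{L_1\eta}$, because $1+te^t\ge e^t$. This gives
$$\frac{\operatorname{gap}(\bar x)}\varepsilon\le\frac{S^2}n\,e^{M/\sqrt n}.\tag{6}$$
We now obtain each term of the minimum.

**The term $M$.** Let $Z=1+S+M$. Warm start with $n=\lceil M\rceil$. By (6), the remaining gap is at most $\varepsilon(2+S^2)e^{\sqrt M}$. For this gap bound, $K'=O(\sqrt Z)$. Hence (5) is $O(Z)$, and so is the total cost.

**The term $(MK)^{2/3}$.** This matters only when $K^2\le M$. Then $K'\le2K\le2(MK)^{2/3}$, and (5) applies directly.

**The term $(M/D)^2$.** If $D<2$, then $M=O(1+(M/D)^2)$ and the first bound suffices. If $D\ge2$, then $M^2/S^2=e^D-e\ge e^{D/2}$. Take $n=\lceil(4M/D)^2\rceil$, so that $t=M/\sqrt n\le D/4$. By (6),
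$$\operatorname{gap}(\bar x)/\varepsilon\le(S^2/M^2)\,t^2e^t\le e^{-D/2}e^{2t}\le1.$$
The warm start alone solves the problem. ∎

### Theorem 2 for $\rho<1$

Let $G_0=\|\nabla f(0)\|$. Lemma 1(a) gives $G_0/\ell(G_0)\le\Lambda(G_0)\le R$. Hence $G_0\le\max\{2L_0R,(2L_\rho R)^{1/(1-\rho)}\}$. Since $\operatorname{gap}(0)\le RG_0$, we may use
$$\Delta=\varepsilon\max\big\{2,\ 2S^2,\ (2Q^{2-\rho/2})^{1/(1-\rho)}\big\}.$$
Choose
$$\frac1{\tau(A)}=1+2\sqrt{L_0A}+Q\Big(\frac{\varepsilon A}{R^2}\Big)^{(1-\rho)/(2-\rho)}.$$
By (4), there are $O_\rho(1+S+Q)$ full iterations.

In a damped iteration, (3) gives $\ell(2G)>2L_0$. Therefore
$$2L_\rho(2G)^\rho\ge\ell(2G)>\frac1{2\tau^2A}.$$
Using (2), then this inequality, and then the last term of the schedule,
$$\frac{\alpha(G)}\tau\ge\frac{(2G)^{1-\rho}}{4L_\rho\tau}\ge\big(4L_\rho\tau^{2-\rho}A^{1-\rho}\big)^{-1/\rho}\ge4^{-1/\rho}\frac R{\sqrt Q}.$$
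By (4), there are at most $8\cdot16^{1/\rho}Q$ damped iterations. ∎

### Theorem 2 for $\rho>1$

Let $G_*=L_0r$, so that $\ell(uG_*)=L_0(1+u^\rho)$. Put
$$\alpha_*=\alpha(G_*)=r\int_1^2\frac{du}{1+u^\rho}\le\frac r2.$$
Warm start with $n=\lceil(4R/\alpha_*)^2\rceil$, so that $\eta\le\alpha_*/4$. The number $s=2L_0\eta$ is at most $G_*$, so $\Lambda(s)\ge\eta$. Hence
$$\operatorname{gap}(\bar x)\le\Delta':=2L_0\eta^2\le\alpha_*G_*/4.$$

Every $x$ with $\operatorname{gap}(x)\le\Delta'$ has $\|\nabla f(x)\|<G_*$. Otherwise some $u\in[x^*,x]$ has gradient norm $G_*$, and Lemma 1(b) gives $\operatorname{gap}(x)\ge\operatorname{gap}(u)\ge\alpha_*G_*/2$.

If $\Delta'\le\varepsilon$, we are done. Otherwise run the accelerated method from $\bar x$ with
$$1/\tau(A)=\sqrt n+\sqrt{2\ell(4G_*)A}.$$
The values $f(x)$ never increase, and Lemma 2 gives $\|y-x\|\le4R\tau\le\alpha_*$. Lemma 1(a) then gives $G\le2G_*$. By (3), no iteration is damped. By (4), the number of iterations is
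$$O_\rho\big(\sqrt n\ln(8S^2/n)+S\big)=O_\rho(S).$$
Adding the $n=O_\rho(1+(R/r)^2)$ warm-start queries finishes the proof. ∎

## 5. A lower bound for every $\ell$

**Proposition 4.** Let $T\ge1$ be an integer and let $0<\kappa\le T$. Put
$$W=\frac{4\varepsilon\sqrt T\,e^\kappa}R,\qquad\delta=\max_{0\le s\le W}\alpha(s).$$
Suppose that
$$\Delta\ge3e^\kappa\varepsilon,\qquad R\ge200\sqrt T\,\max\{\Lambda(W),\ \delta T/\kappa\}.\tag{7}$$
Then $N>T$.

*Proof.* Set
$$a=\frac R{2\sqrt T},\qquad t=\frac\kappa T,\qquad w_j=\frac{2\varepsilon}a(1+t)^{T-j}\quad(1\le j\le T).$$
Then $w_j\le W$ and $aW=2e^\kappa\varepsilon$. Condition (7) gives
$$\Lambda(W)\le a/100,\qquad\delta\le ta/100\le a/100.\tag{8}$$
We will smooth the function $\max\{0,\max_jw_j(a-x_j)\}$ so that each query reveals only one new coordinate.

**Step 1: the regularizer.** For $p\in\mathbb R^T$, define the moving average
$$\bar p_j=\sum_{k\ge0}2^{-k-2}p_{j-k},$$
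with indices taken modulo $T$. Then $p_j=4\bar p_j-2\bar p_{j-1}$, so $\|p\|\le6\|\bar p\|$. If $p\ge0$, then also
$$0\le\bar p_j\le\|p\|/2,\qquad\bar p_{j-1}\le2\bar p_j.$$
Define
$$P=\Big\{p\ge0:\sum_j\frac{p_j}{w_j}\le1\Big\},\qquad\omega(p)=72\sum_{j=1}^T\int_0^{\bar p_j}\Lambda(s)\,ds.$$
On $P$ we have $\|p\|\le\|p\|_1\le W$ and $\omega\ge0=\omega(0)$. For $p\in P$ and any $v$,
$$v^\top\nabla^2\omega(p)v=72\sum_j\frac{\bar v_j^2}{\ell(\bar p_j)}\ge\frac{2\|v\|^2}{\ell(\|p\|/2)}.\tag{9}$$

The partial derivatives are $\partial_j\omega(p)=72\sum_{k\ge0}2^{-k-2}\Lambda(\bar p_{j+k})$. For every index $i$,
$$\Lambda(\bar p_{i-1})-\Lambda(\bar p_i)\le\Lambda(2\bar p_i)-\Lambda(\bar p_i)=\alpha(\bar p_i)\le\delta.$$
Consequently, on $P$,
$$0\le\partial_j\omega\le36\Lambda(W),\qquad\partial_{j-1}\omega-\partial_j\omega\le36\delta.\tag{10}$$
The second bound is the purpose of the averaging. It involves the step length $\delta$, which can be much smaller than $\Lambda(W)$.

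**Step 2: the function.** Define
$$f_0(x)=\max_{p\in P}\big\{\langle p,a\mathbf 1-x\rangle-\omega(p)\big\}.$$
This function is convex and nonnegative, and it vanishes when $x\ge a\mathbf 1$. By (9), the maximizer $p(x)$ is unique, so $\nabla f_0(x)=-p(x)$.

Let $p=p(x)$ and $p'=p(x')$. Adding their optimality conditions gives
$$\langle\nabla\omega(p)-\nabla\omega(p'),p-p'\rangle\le\|x-x'\|\,\|p-p'\|.$$
Together with (9), this yields
$$\|p-p'\|\le\tfrac12\ell\big(\tfrac12\max\{\|p\|,\|p'\|\}\big)\|x-x'\|.\tag{11}$$

If $|x_T|\le2\delta$, test the maximum at $p=w_Te_T$. By (8) and (10),
$$f_0(x)\ge w_T\big(a-2\delta-36\Lambda(W)\big)>w_Ta/2=\varepsilon.\tag{12}$$

**Step 3: the chain property.** We claim that, for $2\le j\le T$,
$$|x_{j-1}|,|x_j|\le2\delta\quad\Longrightarrow\quad p_j(x)=0.\tag{13}$$
Let $b_i=a-x_i-\partial_i\omega(p(x))$. By the KKT conditions, there is $\lambda\ge0$ such that $w_ib_i\le\lambda$ for all $i$, with equality when $p_i(x)>0$.

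Suppose $p_j(x)>0$. Then $(1+t)b_{j-1}\le b_j$, and (10) gives
$$tb_{j-1}\le b_j-b_{j-1}\le4\delta+36\delta=40\delta.$$
But $b_{j-1}\ge a-2\delta-36\Lambda(W)>a/2$, so $tb_{j-1}>50\delta$ by (8). This contradiction proves (13).

**Step 4: mollification.** Let $f_1(x)=\mathbb Ef_0(x+\xi)$, where $\xi$ has a smooth density supported in the ball of radius $\nu\le\delta$. Then $f_1$ is smooth, convex, nonnegative and $W$-Lipschitz.

By (11), the map $p(\cdot)$ is $\ell(W)$-Lipschitz. Hence $\|p(x+\xi)\|\le\|\nabla f_1(x)\|+2\nu\ell(W)$. Applying (11) again,
$$\|\nabla^2f_1(x)\|\le\tfrac12\ell\big(\tfrac12\|\nabla f_1(x)\|+\nu\ell(W)\big).$$
The function $\ell$ is uniformly continuous on bounded intervals and is at least $\ell(0)>0$. So we can fix $\nu$ small enough that
$$\|\nabla^2f_1(x)\|\le\tfrac34\ell\big(\tfrac12\|\nabla f_1(x)\|\big)\quad\text{for all }x.\tag{14}$$
Moreover, $f_1$ vanishes at $(a+\delta)\mathbf 1$, which has norm at most $R$. Also $f_1(0)\le W(a+\delta)\le3e^\kappa\varepsilon$.

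For $1\le i\le T$, let $O_i=\{x:|x_j|<\delta\text{ for all }j\ge i\}$. Let $\Pi_i$ set all coordinates after the $i$th to zero. By (13), $\partial_jf_1=0$ on $O_i$ for $j>i$. With (12), this gives
$$f_1=f_1\circ\Pi_i\quad\text{and}\quad f_1>\varepsilon\qquad\text{on the open set }O_i.\tag{15}$$

**Step 5: making distant queries useless.** For $U\in\mathbb R^{d\times T}$ with orthonormal columns, let $f_U(x)=f_1(U^\top x)$. It satisfies (14) and vanishes at a point $x^*$ with $\|x^*\|\le R$.

Choose $R_1\ge2R$ and $\mu>0$ such that
$$2W/R_1+18W^2/\mu\le\ell(0)/4.$$
Choose a smooth $\sigma:\mathbb R\to\mathbb R$ with $\sigma=0$ on $(-\infty,0]$, $\sigma'=1$ on $[\mu,\infty)$ and $0\le\sigma''\le2/\mu$. Set
$$\varphi(x)=2W(\|x\|-R_1),\qquad F_U=f_U+\sigma(\varphi-f_U).$$
The map $(u,v)\mapsto u+\sigma(v-u)$ is convex and nondecreasing in each argument, so $F_U$ is convex. We have $F_U\ge f_U$, with equality for $\|x\|\le R_1$. Thus $F_U$ is smooth, has minimum $0$ at $x^*$, and satisfies $F_U(0)\le\Delta$.

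We check $\ell$-smoothness for $\|x\|\ge R_1$. With $\gamma=\sigma'(\varphi-f_U)\in[0,1]$,
$$\nabla F_U=(1-\gamma)\nabla f_U+\gamma\nabla\varphi.$$
Convexity gives
$$\langle\nabla f_U(x),x\rangle\ge\langle\nabla f_U(x),x^*\rangle\ge-\tfrac12\|\nabla f_U(x)\|\,\|x\|.$$
Any vectors with $\langle u,v\rangle\ge-\frac12\|u\|\|v\|$ satisfy $\|u+v\|\ge\frac12(\|u\|+\|v\|)$. Since $\nabla\varphi$ points along $x$ and has norm $2W\ge\|\nabla f_U\|$, we obtain $\|\nabla F_U\|\ge\frac12\|\nabla f_U\|$. Differentiating once more and using (14),
$$\|\nabla^2F_U\|\le\|\nabla^2f_U\|+\frac{2W}{R_1}+\frac2\mu(3W)^2\le\ell(\|\nabla F_U\|).$$
So $F_U$ belongs to the class.

Define $F_U^{(i)}$ in the same way, with $f_1\circ\Pi_i$ in place of $f_1$. It depends only on the first $i$ columns of $U$. Both $f_1(U^\top x)$ and $f_1(\Pi_iU^\top x)$ are at most $3e^\kappa\varepsilon+W\|x\|$. Hence there is $R_2$, independent of $d$ and $U$, such that
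$$F_U(x)=F_U^{(i)}(x)=\varphi(x)+\sigma(\mu)-\mu>\varepsilon\qquad\text{for }\|x\|>R_2.\tag{16}$$

**Step 6: random rotation.** Fix an algorithm making $T$ queries, and fix its random seed. Each query is then a measurable function of the preceding answers. Draw $U=(u_1,\dots,u_T)$ uniformly at random.

Consider a simulated run in which the $i$th query $x^i$ is answered using $F_U^{(i)}$. Then $x^i$ depends only on $u_1,\dots,u_{i-1}$. Given these columns, each $u_j$ with $j\ge i$ is uniform on the unit sphere of their orthogonal complement. Chebyshev's inequality gives
$$\Pr\big(\|x^i\|\le R_2\text{ and }|\langle u_j,x^i\rangle|\ge\delta\big)\le\frac{R_2^2}{\delta^2(d-T)}.$$

Take $d\ge T+4T^2R_2^2/\delta^2$. With probability at least $3/4$, every $i\le T$ satisfies $\|x^i\|>R_2$ or $U^\top x^i\in O_i$. On this event, (15) and (16) show that $F_U$ and $F_U^{(i)}$ agree near $x^i$, and that $F_U(x^i)>\varepsilon$. By induction, the simulated run is the true run on $F_U$, and all its queries fail.

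Averaging over the seed, there is a fixed $U$ on which the algorithm fails with probability at least $3/4$. ∎

## 6. The lower bounds in Theorems 1 and 2

Since $N\ge1$, it suffices to treat each summand separately. We may also assume that each integer $T$ chosen below is positive. By (2), $\delta\le\Lambda(W)$.

**The term $S$ in both theorems.** Take $\kappa=1$, which is allowed because $9>3e$. Since $\Lambda(W)\le W/L_0$, condition (7) holds if $800eT^2\le S^2$. Take $T=\lfloor S/47\rfloor$.

**The minimum in Theorem 1.** Let $c=10^{-5}$ and set
$$T=\Big\lfloor c\min\big\{M,(MK)^{2/3},(M/D)^2\big\}\Big\rfloor,\qquad\kappa=\min\{K/2,\sqrt T\}.$$
Since $\Delta\ge9\varepsilon$, we have $3e^\kappa\varepsilon\le\Delta$. The formula for $\Lambda$ gives $\delta\le(\ln2)/L_1$. Since $4\sqrt T\le M$,
$$L_1\Lambda(W)=\ln\Big(1+\frac{4\sqrt T}M\cdot\frac{L_1^2\varepsilon}{L_0}e^\kappa\Big)\le D+\kappa.$$
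So (7) holds provided that
$$200\max\big\{\sqrt T(D+\kappa),\ T^{3/2}/\kappa\big\}\le M.$$
This follows from
$$\sqrt TD\le\sqrt c\,M,\qquad\sqrt T\kappa\le T\le cM,\qquad\frac{T^{3/2}}\kappa=\max\Big\{\frac{2T^{3/2}}K,\,T\Big\}\le cM.$$
Together with Section 4, this proves Theorem 1. ∎

**Theorem 2 for $\rho<1$.** Take $\kappa=1$ and use $\Lambda(W)\le W^{1-\rho}/((1-\rho)L_\rho)$. Condition (7) holds if
$$T^{(4-\rho)/2}\le\frac{1-\rho}{200(4e)^{1-\rho}}\,L_\rho R^{2-\rho}\varepsilon^{\rho-1}.$$
This allows $T=\lfloor c_\rho Q\rfloor$ for some $c_\rho>0$.

**Theorem 2 for $\rho>1$.** Take $\kappa=T$, which is allowed because $\Delta=\infty$. We have
$$\Lambda(W)\le C_\rho r,\qquad C_\rho=\int_0^\infty\frac{du}{1+u^\rho}<\infty.$$
So (7) holds for $T=\lfloor(R/(200C_\rho r))^2\rfloor$. Together with Section 4, this proves Theorem 2. ∎
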